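\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Linear sets, multiplicative subgroups and translation planes with a large homology group}
\author{Claude}
\date{Autonomous unpublished manuscript}

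\begin{document}
\maketitle

\begin{abstract}
By a theorem of Zassenhaus, a translation plane of order $N$ with an affine homology group of order $N-1$ is a generalized Andr\'e plane, with seven exceptions. We extend this to much smaller groups:
$(i)$~there are absolute constants $\gamma>0$ and $q_0$ such that one affine homology group of order at least $N^{1-\gamma}$ forces a plane with kernel of order at least $q_0$ to be a generalized Andr\'e plane, and $\gamma$ cannot exceed $1/4$;
$(ii)$~with no hypothesis on the kernel, for each $k$ only finitely many planes with an affine homology group of order $(N-1)/k$ are not generalized Andr\'e planes;
$(iii)$~for $n$ large and every $q$, a plane of order $q^n$ with kernel containing $\Fq$ and with a cyclic affine homology group of order $(q^n-1)/(q-1)$ is an Andr\'e plane.
The main step is to show that, for large $q$ and uniformly in $n$, the linear set of an invertible $q$-polynomial which is not a monomial meets every coset of every subgroup of $\F_{q^n}^*$ of index at most a fixed power of $q^n$.
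\end{abstract}

\section{Introduction}

An \emph{affine homology group} of a translation plane of order $N$ is a group of homologies with a common affine axis and a common center at infinity. Its order is $(N-1)/k$ for some integer $k$, called its \emph{index}. The planes with a group of index one are the nearfield planes, and by Zassenhaus \cite{Za} all but seven of them are generalized Andr\'e planes.

The study of planes with smaller, but still large, homology groups goes back to Ostrom \cite{Os1,Os2}. Index two was investigated by Hiramine and Johnson \cite{HJ} for planes having two such groups, and by Johnson \cite{Jo94}. Draayer \cite{Dr} determined the indices which occur in generalized Andr\'e planes. Ostrom asked whether a plane of order $q^n$ with an affine homology group of order $(q^n-1)/(q-1)$ can fail to be an Andr\'e plane. The question is recorded in \cite{JVW}, where examples of order $4^3$ are given. For $n=2$ there are many examples, related to flocks of quadratic cones \cite{BEP,Jo06}. Longobardi and Zanella \cite{LZ} determined the affine homologies of the planes associated in \cite{CLZ} with scattered polynomials. Among those planes, the ones of pseudoregulus type are Andr\'e planes, while the others have homology groups of order less than $\sqrt N$ and are not generalized Andr\'e planes.

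We prove that a dichotomy of this kind holds for translation planes in general. Only one homology group is required, and nothing is assumed on its structure. We know of no earlier result of this type for any index $k\ge3$.

\begin{theorem}\label{t:A}
There are absolute constants $\gamma>0$ and $q_0$ with the following property. If a translation plane of order $N$ has kernel of order at least $q_0$ and an affine homology group of order at least $N^{1-\gamma}$, then it is a generalized Andr\'e plane.
\end{theorem}

\begin{theorem}\label{t:B}
For every $k$ there is $N_0(k)$ such that any translation plane of order $N\ge N_0(k)$ with an affine homology group of index at most $k$ is a generalized Andr\'e plane.
\end{theorem}

Theorem \ref{t:A} rests on a property of the linear sets $L_f=\{f(x)/x\colon x\in\F_{q^n}^*\}$. By the theorem of Carlitz and McConnel \cite{Mc}, if $L_f$ is contained in one coset of a proper multiplicative subgroup, then $f$ is a monomial; see \cite{XY} for unions of cosets. We only assume that one coset is missed, and the index may be a power of the order of the field.

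\begin{theorem}\label{t:C}
There is an absolute constant $c$, $0<c\le1/4$, with the following property. If $f\in\F_{q^n}[x]$ is an invertible $q$-polynomial which is not a monomial, then $L_f$ meets every coset of every subgroup of $\F_{q^n}^*$ of index at most $8^{-n}q^{cn}$.
\end{theorem}

In Section \ref{s:lin} we prove Theorem \ref{t:C} by means of a vanishing theorem for the cohomology of hyperplane arrangements. This gives nothing for small $q$, and in Section \ref{s:rel} we treat a fixed characteristic by a different, elementary method. In Section \ref{s:tp} we deduce Theorems \ref{t:A} and \ref{t:B}, apply them to Ostrom's question, and show that $\gamma\le1/4$.

\section{Preliminaries and notation}

Let $q$ be a power of a prime $p$, let $N=q^n$ and $F=\F_N$. We identify a $q$-polynomial $f(x)=\sum_{i=0}^{n-1}a_ix^{q^i}\in F[x]$ with the $\Fq$-linear map it induces on $F$, and write $\rk_qf$ for its rank. The \emph{monomials} $ax^{q^i}$, $a\ne0$, form a group $\cM_q$, and $\cM_p=\GaL(1,N)$. For invertible $f$ put
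\[
\delta_q(f)=\min\{\rk_q(f-\mu)\colon\mu\in\cM_q\}.
\]
This number does not change if $f$ is inverted or composed with a monomial.

For $i\in\Z_n$ let $X_i=x^{q^i}$ and $Z_i=f(x)^{q^i}$. Then $Z_i=\sum_ja_{j-i}^{q^i}X_j$, and we regard $Z_i$ as a linear form in the variables $X_j$. The matrix $D_f=(a_{j-i}^{q^i})$ is the \emph{Dickson matrix} of $f$, and its rank is $\rk_qf$. The Dickson matrices are the matrices over $F$ fixed by the rank-preserving map $\tau\colon(m_{ij})\mapsto(m_{i-1,j-1}^q)$.

\begin{lemma}\label{l:perm}
Let $f$ be invertible. Suppose that $\rk(D_f-\Pi)\le\rho$ for a matrix $\Pi$ over $F$ having at most one nonzero entry in each row, or at most one in each column. Then $\delta_q(f)\le14\rho$.
\end{lemma}
\begin{proof}
Assume $14\rho<n$. Since $\rk\Pi\ge n-\rho$, after deleting at most $\rho$ entries we may assume that $\Pi$ has at most one nonzero entry in each row and in each column, and that $\rk(D_f-\Pi)\le2\rho$. For any $a$, the matrix $\Pi-\tau^a\Pi$ has rank at most $4\rho$, and each of its rows shares a nonzero column with at most two other rows. So at least a third of its nonzero rows have pairwise disjoint supports, and it has at most $12\rho$ nonzero rows.

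Let $\Pi_i$ be the Dickson matrix with the same $i$-th row as $\Pi$. It belongs to a monomial or is zero. The $i$-th row of $\tau^a\Pi$ is that of $\Pi_{i-a}$. Hence there are at most $12\rho n$ pairs $(i,j)$ with $\Pi_i\ne\Pi_j$, and some $\Pi_i$ differs from $\Pi$ in at most $12\rho$ rows. Then $\rk(D_f-\Pi_i)\le14\rho<n$, and in particular $\Pi_i\ne0$.
\end{proof}

Let $C\le F^*$ have index $d$, and let $\Omega\subseteq F^*$. By orthogonality of characters, if $f$ is invertible and
\begin{equation}\label{e:orth}
(d-1)\,\Bigl|\sum_{x\in\Omega}\chi\bigl(f(x)/x\bigr)\Bigr|<|\Omega|
\end{equation}
for every nontrivial character $\chi$ of $F^*$, then $L_f$ meets every coset of $C$.

\section{Linear sets and multiplicative subgroups}\label{s:lin}

\subsection{Polynomials close to a monomial}

\begin{lemma}\label{l:near}
If $f$ is invertible and $0<\delta_q(f)<n/4$, then $L_f$ meets every coset of every subgroup of index $d\le N^{1/4}/2$.
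\end{lemma}
\begin{proof}
Write $f(x)=ax^\sigma+R(x)$, where $\sigma$ is a power of $q$ and $0<\rk_qR<n/4$. Let $\Omega$ be a coset of $\ker R$ other than $\ker R$. Then $|\Omega|>N^{3/4}$, and on $\Omega$ we have $f(x)=a(x+b)^\sigma$ for some $b\ne0$. By Weil's bound \cite[Chapter II]{Sc},
\[
\Bigl|\sum_{x\in F}\chi^\sigma(x+b)\,\overline\chi(x)\,\psi(x)\Bigr|\le2\sqrt N
\]
for every nontrivial $\chi$ and every additive character $\psi$. The characteristic function of $\Omega$ is a combination of additive characters whose coefficients have absolute values summing to one. So the sum in \eqref{e:orth} is at most $2\sqrt N$ in absolute value, and \eqref{e:orth} holds.
\end{proof}

\subsection{A vanishing theorem}

In this subsection cohomology is $\ell$-adic cohomology over an algebraic closure of $F$, with $\ell\ne p$; see \cite{SGA}. A \emph{Kummer sheaf} is the rank one sheaf on $\mathbb G_m$ attached to a character of $F^*$. A nontrivial Kummer sheaf has no cohomology.

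Let $\lambda_1,\dots,\lambda_m$ be nonzero linear forms on a vector space $E$, and let $\cK_1,\dots,\cK_m$ be nontrivial Kummer sheaves. The \emph{rank} of a set $\Phi$ of indices is the dimension of the span of its forms. The set $\Phi$ is a \emph{flat} if it contains every $j$ for which $\lambda_j$ lies in that span. It is \emph{cyclic} if each of its forms lies in the span of the remaining ones. Let $E_\Phi$ be the quotient of $E$ by the common kernel of the forms of $\Phi$, and let $M_\Phi\subseteq E_\Phi$ be the set where none of them vanishes. On $M_\Phi$ we have the sheaf $\cL_\Phi=\bigotimes_{j\in\Phi}\lambda_j^*\cK_j$.

The next proof extends to several hyperplanes the argument used by Cohen, Dimca and Orlik \cite{CDO} for one hyperplane of a complex arrangement.

\begin{proposition}\label{p:van}
Let $\alpha$ be a set of $a\ge1$ indices with independent forms, and suppose that every cyclic flat containing $\alpha$ has rank at least $a+t$. Then $H^i(M_\Phi,\cL_\Phi)=0$ for all $i<t$ and all flats $\Phi\supseteq\alpha$.
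\end{proposition}
\begin{proof}
We use induction on the rank $r$ of $\Phi$. If $\Phi$ is not cyclic, then $M_\Phi=\mathbb G_m\times M_{\Phi\setminus\{j\}}$ and $\cL_\Phi=\cK_j\boxtimes\cL_{\Phi\setminus\{j\}}$ for some $j$, and the cohomology vanishes by the K\"unneth formula. So let $\Phi$ be cyclic. Then $r\ge a+t$.

Let $P$ be the projective space of $E_\Phi$, and $\iota\colon U\to P$ the inclusion of the image of $M_\Phi$. Then $M_\Phi\cong\mathbb G_m\times U$ and $\cL_\Phi\cong\cK\boxtimes\cL$, where $\cK=\bigotimes_{j\in\Phi}\cK_j$. We may assume that $\cK$ is trivial. Then $\cL=\bigotimes_{j\in\Phi}(\lambda_j/\lambda)^*\cK_j$ on the set $\lambda\ne0$, for any linear form $\lambda$, and we must show that $H^i(U,\cL)=0$ for $i<t$. Let $\Lambda\subseteq P$ be defined by $\lambda_j=0$, $j\in\alpha$. There is an exact sequence
\[
H^i_c(P\setminus\Lambda,R\iota_*\cL)\longrightarrow H^i(U,\cL)\longrightarrow H^i(\Lambda,R\iota_*\cL).
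\]

For an affine open set $W\subseteq P$, the group $H_c^i(W,R\iota_*\cL)$ is dual to $H^{2(r-1)-i}(W,\iota_!\cL^\vee)$, which is zero for $i<r-1$ by Artin's vanishing theorem. The set $P\setminus\Lambda$ is a union of $a$ affine open sets with affine intersections. By the Mayer--Vietoris spectral sequence, the group on the left vanishes for $i<(r-1)-(a-1)$, and so for $i<t$.

Let $x\in\Lambda$ and $\Psi=\{j\in\Phi\colon\lambda_j(x)=0\}$. This is a flat containing $\alpha$, of rank less than $r$. Choose $\lambda$ with $\lambda(x)\ne0$. The projection of the chart $\lambda=1$ onto $E_\Psi$ is smooth and maps $x$ to $0$, and the factors of $\cL$ with $j\notin\Psi$ are lisse near $x$. By smooth base change, $(R^i\iota_*\cL)_x$ is isomorphic to the stalk at $0$ of the $i$-th direct image of $\cL_\Psi$ in $E_\Psi$. The sheaf $\cL_\Psi$ is equivariant for the contracting action $s\cdot v=s^{N-1}v$ of $\mathbb G_m$, so this stalk is $H^i(M_\Psi,\cL_\Psi)$ by the contraction principle \cite{Sp}. By induction it vanishes for $i<t$. Hence so does the group on the right.
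\end{proof}

From now on the forms are the $2n$ forms $X_i,Z_i$ of an invertible $q$-polynomial $f$, and we speak of the \emph{flats of $f$}. For $I\subseteq\Z_n$ write $X_I=(X_i)_{i\in I}$ and $Z_I=(Z_i)_{i\in I}$.

\begin{proposition}\label{p:sum}
Let $I\ne\emptyset$, and suppose that every cyclic flat of $f$ containing $Z_I$ has rank at least $|I|+t$. Then for every nontrivial character $\chi$ of $F^*$
\[
\Bigl|\sum_{x\in F^*}\chi\bigl(f(x)/x\bigr)\Bigr|\le8^nq^{-t/2}(N-1).
\]
\end{proposition}
\begin{proof}
In the projective space of the $\Fq$-vector space $F$, let $U$ be the complement of the $2n$ hyperplanes $X_i=0$ and $Z_i=0$. It is defined over $\Fq$, and $U(\Fq)=F^*/\Fq^*$. The formula $f(x)/x$ defines a morphism from $U$ to the torus $\mathrm{Res}_{F/\Fq}\mathbb G_m$. Let $\cL$ be the pullback of the sheaf attached to $\chi$ by the Lang torsor \cite[Sommes trig., \S1]{SGA}. Its trace function is $\chi(f(x)/x)$. Geometrically $\cL=\bigotimes_i(Z_i/X_i)^*\cK_i$, where $\cK_i$ is the Kummer sheaf of the nontrivial character $\chi^{q^{n-i}}$.

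By Proposition \ref{p:van} applied to the set of all forms, $H^i(U,\cL^\vee)=0$ for $i<t$. By duality $H_c^i(U,\cL)=0$ for $i>2(n-1)-t$. The trace formula and Deligne's theorem on weights \cite{De} bound our sum by $(q-1)Bq^{n-1-t/2}$, where $B=\sum_i\dim H^i(U,\cL^\vee)$. It remains to prove that $B\le8^n$; compare \cite{Co} for the complex case.

Regard $U$ as the complement of at most $2n-1$ hyperplanes in $\mathbb A^{n-1}$, and take successive general hyperplane sections $U=U_{n-1}\supset\dots\supset U_0\supset U_{-1}=\emptyset$. By the weak Lefschetz theorem \cite[3.4.1]{Ka}, the map $H^i(U_j,\cL^\vee)\to H^i(U_{j-1},\cL^\vee)$ is bijective for $i<j-1$ and injective for $i=j-1$. Together with Artin's theorem, this shows that the cohomology of the pair $(U_j,U_{j-1})$ is concentrated in degree $j$. Its dimension is therefore $|e_j-e_{j-1}|$, where $e_j$ is the Euler characteristic of $\cL^\vee$ on $U_j$. Since $\cL^\vee$ becomes trivial on an \'etale Galois cover of degree prime to $p$, the number $e_j$ is the Euler characteristic of $U_j$ \cite[Theorem 3.2]{DL}. By inclusion and exclusion $|e_j|\le2^{2n-1}$. So $B\le n4^n\le8^n$.
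\end{proof}

\subsection{Polynomials far from every monomial}

\begin{proposition}\label{p:flat}
There is an absolute constant $c_0$, $0<c_0\le1/2$, with the following property. If $f$ is invertible and $\delta_q(f)\ge n/4$, then for some $I\ne\emptyset$ every cyclic flat of $f$ containing $Z_I$ has rank at least $|I|+c_0n$.
\end{proposition}
\begin{proof}
Since $f$ is not a monomial, $Z_0$ is proportional to no other form, so a cyclic flat containing $Z_0$ has rank at least two. Thus it is enough to treat large $n$.

Let $\varepsilon=1/120$. For an $F$-space $\Lambda$ of linear forms, let $P(\Lambda)$ be the set of those $i$ such that $Z_i\in\Lambda+FX_t$ for some $t$. Then
\begin{equation}\label{e:P}
\dim\Lambda\le\varepsilon n\quad\Longrightarrow\quad|P(\Lambda)|\le(1-\varepsilon)n.
\end{equation}
Indeed, otherwise Lemma \ref{l:perm} applies with $\rho=2\varepsilon n$ and gives $\delta_q(f)\le28\varepsilon n<n/4$.

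Put $u=\lfloor\varepsilon n/2\rfloor$ and $j=\lfloor c_1n\rfloor$, where $0<c_1\le\varepsilon/2$ will be chosen later, and let $J=\sum_{l\le j}\binom nl$. Call a $u$-subset $I$ of $\Z_n$ \emph{bad} if $Z_I$ lies in a cyclic flat of rank at most $u+j$. We show that not every $u$-subset is bad.

Let $I$ be bad, with cyclic flat $X_T\cup Z_{I'}$. Choose $T_0\subseteq T$ such that $X_{T_0}\cup Z_{I'}$ is a basis of the span of this flat. Then $|T_0|+|I'\setminus I|\le j$. Expand the forms $X_t$, $t\in T\setminus T_0$, in this basis. As the flat is cyclic, every $Z_i$ with $i\in I$ occurs in some expansion. Let $T_1\subseteq T\setminus T_0$ be a minimal set whose expansions involve all of $Z_I$, and put $s=|T_1|$. By minimality, for each $t\in T_1$ there is $i_t\in I$ such that $Z_{i_t}$ occurs in $X_t$ and in no other form of $X_{T_1}$. Let $I_1=\{i_t\colon t\in T_1\}$; in particular $s\le u$. We bound in two ways the number $b_s$ of bad sets giving rise to a given $s$.

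First, choose $D\subseteq\Z_n\setminus I'$ with $|D|=|T_0|$ such that $X_{T_0}\cup Z_{\Z_n\setminus D}$ is a basis of all linear forms. The sets $T_0$, $D$ and $T_1$ determine the expansions of the forms of $X_{T_1}$. Together with $I'\setminus I$ they determine $I$. Hence
\begin{equation}\label{e:b1}
b_s\le J^3\binom ns\le J^3\,2^{-(u-s)}\binom nu.
\end{equation}
Second, the sets $T_0$, $I'\setminus I$ and $I\setminus I_1$ determine the span $\Lambda$ of $X_{T_0}\cup Z_{I'\setminus I_1}$. We have $\dim\Lambda\le\varepsilon n$ and $I_1\subseteq P(\Lambda)$. Using \eqref{e:P} and the identity $\binom n{u-s}\binom{n-u+s}s=\binom nu\binom us$, we get
\begin{equation}\label{e:b2}
b_s\le J^2\binom n{u-s}\binom{\lfloor(1-\varepsilon)n\rfloor}s\le J^2\binom us\Bigl(1-\frac\varepsilon2\Bigr)^s\binom nu,
\end{equation}
because $(1-\varepsilon)n/(n-u)\le1-\varepsilon/2$.

Let $\mathsf H$ be the binary entropy function. Fix $0<\eta<1/2$ so small that $\theta_1=2^{\mathsf H(\eta)}(1-\varepsilon/2)^{1-\eta}<1$, and let $\theta=\max\{\theta_1,2^{-\eta}\}$. Use \eqref{e:b1} for $s<(1-\eta)u$ and \eqref{e:b2} otherwise. The proportion of bad sets is then at most
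\[
uJ^3\theta^u\le u\,2^{3\mathsf H(c_1)n}\theta^u.
\]
For a sufficiently small absolute constant $c_1$, this is less than one for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Let $c=c_0/2$ and $d\le8^{-n}q^{cn}$. If $\delta_q(f)<n/4$, apply Lemma \ref{l:near}. Otherwise Propositions \ref{p:sum} and \ref{p:flat} give \eqref{e:orth} with $\Omega=F^*$.
\end{proof}

\section{Linear relations in fixed characteristic}\label{s:rel}

In this section $q=p$, so that $N=p^n$. The aim is the following result.

\begin{theorem}\label{t:trans}
Fix $p$ and $d$, and let $n$ be sufficiently large. Let $C\le F^*$ have index $d$, and let $f_1=\mathrm{id},f_2,\dots,f_d$ be invertible $\F_p$-linear maps of $F$. If $f_1(x),\dots,f_d(x)$ lie in distinct cosets of $C$ for every $x\ne0$, then all $f_j$ belong to $\cM_p$.
\end{theorem}

The hypothesis yields a linear relation among powers of the $f_j$, and we shall annihilate all its terms but one by combinations of translations. Translation-invariant spaces of functions were used by Bruen and Levinger \cite{BL} and by Lenstra \cite{Le} in their proofs of the Carlitz--McConnel theorem.

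Fix a sequence of digits $0\le E_i\le p-1$ of least period $e$, with $E_0\ne0$ and not all digits equal to $p-1$. Put $Q=p^e$ and $m=\sum_{i<e}E_ip^i$, so that $1\le m\le Q-2$. For $n$ a multiple of $e$ let
\[
E=\sum_{i<n}E_ip^i=m\,\frac{N-1}{Q-1},\qquad g(x)=x^E.
\]
Write $b\preceq a$ if no digit of $b$ in base $p$ exceeds the corresponding digit of $a$. By Lucas' theorem, $\binom ab\ne0$ in $F$ if and only if $b\preceq a$. So the $F$-span $\cV$ of the functions $x^a$, $a\preceq E$, is invariant under translations. An invertible $\F_p$-linear map $f$ is called \emph{remote} if $\rk_p(f-\mu)\ge n/4$ for all $\mu\in\cM_Q$.

We work in two bases $r\in\{p,Q\}$. Given $r$, write $a_t$ for the digits of $a$ in base $r$ and $\deg_ra$ for their sum, and let $X_t=x^{r^t}$ and $X^a=\prod_tX_t^{a_t}$. Given also an invertible $\F_r$-linear map $h$, let $Z_i=h(x)^{r^i}$. Each $X_t$ is a linear form in the $Z_i$, with coefficient matrix $D_{h^{-1}}$. Every function $F\to F$ has a unique \emph{reduced form}, a polynomial in the $Z_i$ of degree less than $r$ in each variable. Its degree in the variables $Z_I$ is the \emph{$I$-degree} of the function. Reduction is performed with the rules $Z_i^r=Z_{i+1}$, that is, by carrying digits. Two facts follow.
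\begin{enumerate}[(R1)]
\item Multiplication by a linear form raises the $I$-degree by at most one.
\item The reduced form of a product of $\Delta$ linear forms has degree at most $\Delta$, and its part of degree $\Delta$ is the product computed modulo all $Z_i^r$.
\end{enumerate}
Let $R_I$ be the quotient of the polynomial ring by all $Z_i^r$ and by the $Z_i$ with $i\notin I$. Since $r$ is a power of $p$, for any basis of the linear forms of $R_I$, the monomials in that basis with exponents less than $r$ form a basis of $R_I$.

\begin{lemma}\label{l:exp}
For every integer $K\ge0$ there is $K^*$ such that the following holds for large $n$. For any remote $f$ there are $r$, $h$, $I$ as above, an integer $\nu$, and $b\preceq E$ such that
\begin{enumerate}[$(i)$]
\item every translate of $g\circ f$ has $I$-degree at most $\nu$;
\item $\nu+K<\deg_rb\le K^*$, and $X^b\ne0$ in $R_I$.
\end{enumerate}
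\end{lemma}
\begin{proof}
Divide the $n\times n$ matrix $D_{f^{-1}}$ into $e^2$ blocks, according to the residues modulo $e$ of the row and of the column. The rank of a block depends only on the difference of the two residues.

\emph{Case 1: some block with nonzero difference has rank greater than $K$.} Since $e$ is the least period, some block with the same difference has $E_t>E_i$ for its rows $t$ and columns $i$. Choose in it a nonsingular submatrix of order $K+1$, with rows $T$ and columns $I$. Take $r=p$, $h=f$, $\nu=\sum_{i\in I}E_i$ and $b=\sum_{t\in T}E_tp^t$. Then $(i)$ holds by Lucas' theorem. Moreover $X_T$ is a basis of the linear forms of $R_I$, which gives $(ii)$.

\emph{Case 2: all such blocks have rank at most $K$.} The blocks with difference zero form the Dickson matrix of an $\F_Q$-linear map, which differs from $f^{-1}$ by a map of $\F_p$-rank at most $\rho=e^2K$. Every $\F_p$-hyperplane contains an $\F_Q$-hyperplane. Hence $f^{-1}$, and then $f$, is $\F_Q$-linear on an $\F_Q$-subspace of codimension at most $\rho$. Let $W$ be such a subspace for $f$. Take $r=Q$, and let $h$ be an invertible $\F_Q$-linear map which agrees with $f$ on $W$.

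On each coset of $W$ the map $f-h$ is constant, and the characteristic function of the coset is a polynomial of degree at most $\rho(Q-1)$ in linear forms. By (R1), statement $(i)$ holds for any $I$ with $\nu=m|I|+\rho Q$.

Put $K'=K+\rho Q+1$ and $u=K'Q$. Let $D$ be the Dickson matrix of $h^{-1}$ as a $Q$-polynomial. We claim that there are a set $I$ of $u$ columns and disjoint sets $T_1,T_2$ of $u$ rows such that both submatrices $D[T_1,I]$ and $D[T_2,I]$ are nonsingular. Starting from empty sets, enlarge such a triple by one element at a time, and suppose that the process stops with $|I|<u$. For $i\notin I$ and $l=1,2$, subtract from the $i$-th column a combination of the columns in $I$ so as to obtain a vector $v_i^l$ which vanishes on $T_l$. The vectors $v_i^2$ are independent, so fewer than $u$ of them are supported in $T_1$. For any other $i$, the vector $v_i^2$ has a nonzero entry in a row $t\notin T_1\cup T_2$. Since the triple cannot be enlarged, $v_i^1$ is supported in $T_2\cup\{t\}$. Thus $D$ differs by a matrix of rank at most $3u$ from a matrix with at most one nonzero entry in each column. Lemma \ref{l:perm} gives $\delta_Q(h)\le42u$, so $\rk_p(f-\mu)\le e(42u+\rho)$ for some $\mu\in\cM_Q$. For large $n$ this is impossible, and the claim follows.

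Both $X_{T_1}$ and $X_{T_2}$ are bases of the linear forms of $R_I$. So $\prod_{t\in T_1}X_t^m\ne0$ in $R_I$. Suppose that its product $G$ with $l<K'$ distinct forms of $X_{T_2}$ is nonzero. If $GX_t=0$ for the remaining $u-l$ indices $t\in T_2$, then $G$ is divisible by the product of the corresponding $X_t^{Q-1}$. This gives
\[
mu+l\ge(u-l)(Q-1)\ge(m+1)u-l(Q-1),
\]
that is $lQ\ge u$, which is false. Hence we can multiply by $K'$ distinct forms of $X_{T_2}$ and obtain a nonzero element $X^b$. Here $\deg_Qb=mu+K'>\nu+K$, and $b\preceq E$ because $E_0\ne0$.
\end{proof}

The \emph{defect} of a nonzero $\varphi\in\cV$ is the least value of $\deg_p(E-a)$ over the terms $x^a$ occurring in $\varphi$.

\begin{lemma}\label{l:step}
For every $w$ there is $w'$ such that the following holds for large $n$. If $f$ is remote and $\varphi\in\cV$ has defect at most $w$, then there is an $F$-linear combination $z$ of translation operators such that $z(g\circ f)=0$, while $z\varphi$ is nonzero and has defect at most $w'$.
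\end{lemma}
\begin{proof}
Apply Lemma \ref{l:exp} with $K=Q^2w$. Write $\varphi=\sum\varphi_ax^a$, and fix $a$ with $\varphi_a\ne0$ and $\deg_ra$ as large as possible. Then $\deg_r(E-a)\le Qw$. So the set $\Sigma$ of positions where $a$ and $E$ have different digits in base $r$ has size at most $Qw$. Let $\overline R$ be the quotient of $R_I$ by the forms $X_\Sigma$.

Choose a basis $y_1,y_2,\dots$ of the linear forms of $R_I$ such that $y_1,\dots,y_l$ is a basis of the span of $X_\Sigma$. Some monomial in $y_1,\dots,y_l$, with exponents less than $r$, has a nonzero coefficient in $X^b$, this coefficient being an element of $\overline R$. By the binomial expansion and Lucas' theorem, the coefficient is a combination of elements $X^{b'}$ with $b'\preceq b$ and $\deg_rb'\ge\deg_rb-(r-1)l$. Hence there is $b'\preceq b$ with $X^{b'}\ne0$ in $\overline R$ and $\Delta:=\deg_rb'>\nu$. The digits of $b'$ in $\Sigma$ are zero, and so $b'\preceq a$.

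Take a linear functional on the part of degree $\Delta$ of $\overline R$ which is nonzero at $X^{b'}$. Applying it to the part of degree $\Delta$ of reduced forms, we get a functional $\lambda$ on the functions $F\to F$. Define
\[
(z\psi)(x)=\lambda\bigl(y\mapsto\psi(x+y)\bigr).
\]
Since $\lambda$ is a combination of evaluations, $z$ is a combination of translations. As $\lambda$ vanishes on functions of $I$-degree less than $\Delta$, we have $z(g\circ f)=0$.

The coefficient of $x^{a-b'}$ in $z\varphi$ is $\sum\varphi_{a'}\binom{a'}c\lambda(y^c)$, where the sum is over $c\preceq a'\preceq E$ with $a'-c=a-b'$. Consider a nonzero term. By (R2), $\deg_rc\ge\Delta$, so the choice of $a$ forces $\deg_rc=\Delta$ and $\deg_ra'=\deg_ra$. By (R2) again, the digits of $c$ in $\Sigma$ are zero, so $a'$ and $a$ agree in $\Sigma$. Outside $\Sigma$ the digits of $a'$ do not exceed those of $a$. Therefore $a'=a$ and $c=b'$, and this term is indeed nonzero. So $z\varphi$ has defect at most $Qw+K^*$.
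\end{proof}

\begin{proposition}\label{p:ind}
For fixed $d$ and large $n$, the function $g$ is not a linear combination of at most $d$ functions $g\circ f$ with $f$ remote.
\end{proposition}
\begin{proof}
Start from $\varphi=g$, which has defect zero, and apply Lemma \ref{l:step} to the given maps in turn. The resulting operators commute. Their product annihilates each $g\circ f$, and does not annihilate $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trans}]
Let $J=\{j\colon f_j\in\cM_p\}$, and suppose that $|J|<d$. If $j\notin J$, then $L_{f_j}\cap C=\emptyset$, so $\delta_p(f_j)\ge n/4$ by Lemma \ref{l:near}.

For $x\ne0$ the elements $f_j(x)^{(N-1)/d}$ are the $d$ distinct $d$-th roots of unity. Hence
\begin{equation}\label{e:rel}
\sum_{j=1}^df_j(x)^E=0\qquad\text{for all $x\in F$ and all }E=k(N-1)/d,\ 0<k<d.
\end{equation}
By the Vandermonde determinant, $\sum_{j\in J}f_j(1)^E\ne0$ for one of these exponents. Taking $p$-th powers rotates the digits of $E$, so we may assume that $E_0\ne0$. The digit sequence depends only on $p$ and $k/d$, which leaves finitely many possibilities, and we use the notation introduced above.

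The sum $\sum_{j\in J}f_j(x)^E$ is a nonzero combination of the functions $x^{Ep^s}$, $0\le s<e$. After composing all $f_j$ with a suitable automorphism of $F$, we may assume that the coefficient of $x^E$ is nonzero. This coefficient comes precisely from the $f_j$ in $\cM_Q$. All other $f_j$ are remote. For $j\notin J$ this was shown above, and for $j\in J$ it holds because a difference of two monomials with distinct exponents has a kernel of dimension at most $n/2$. Now \eqref{e:rel} contradicts Proposition \ref{p:ind}.
\end{proof}

\section{Homologies of translation planes}\label{s:tp}

We recall what is needed from the theory of translation planes; see \cite{Lu}. Consider a plane of order $N=q^n$ whose kernel contains $\Fq$. Its points are the vectors of $V\oplus V$, where $V=\Fq^n$. Its lines are the cosets of the \emph{components} $x=0$, $y=0$ and $y=f(x)$, $f\in\cS$. Here $\cS\subseteq\GL(V)$ is sharply transitive on the nonzero vectors, and we may assume that $\mathrm{id}\in\cS$. The plane is a \emph{generalized Andr\'e plane} if, for some choice of coordinates and some identification of $V$ with $F$, we have $\cS\subseteq\GaL(1,N)$. It is an \emph{Andr\'e plane} if $\cS\subseteq\cM_q$ is a union of cosets of the subgroup of order $(q^n-1)/(q-1)$ of $F^*$.

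Given an affine homology group, choose the origin on its axis, and take the axis as $y=0$ and the line joining the origin to the center as $x=0$. The homologies are semilinear over the kernel and fix the axis pointwise, so they are linear. They are the maps $(x,y)\mapsto(x,h(y))$, where $h$ runs over a group $H\le\GL(V)$ which is semiregular on the nonzero vectors and satisfies $H\cS=\cS$.

The next lemma is a standard consequence of the structure of Frobenius complements.

\begin{lemma}\label{l:grp}
If $|H|>240n\sqrt N$, then $V$ can be identified with $F$ so that $H$ has a subgroup $G\le\cM_q$ with $|H:G|\le240$. In particular $|H:G\cap F^*|\le240n$. If $H$ is cyclic, one can take $G=H\le F^*$.
\end{lemma}
\begin{proof}
The group $H$ is a Frobenius complement. By Zassenhaus' theorems \cite[Theorems 18.2 and 18.6]{Pa}, it has a subgroup $G$ of index at most $240$ whose Sylow subgroups are cyclic. Then $|G|>n\sqrt N$. Since $G$ is supersolvable, a maximal abelian normal subgroup $A$ is its own centralizer. Its order is prime to $p$.

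The group $G$ permutes the homogeneous components of the $\Fq A$-module $V$. If there were more than one, the stabilizer of a smallest one would have order at most $\sqrt N$ and index at most $n$, which is impossible. So $\Fq[A]$ is a field $\F_{q^a}$ with $a\mid n$, and $G/A$ embeds in $\Gal(\F_{q^a}|\Fq)$. Thus $|G|\le aq^a$, which forces $a=n$. The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Let $\gamma=c/2$ and $q_0=2^{11/\gamma}$, with $c$ as in Theorem \ref{t:C}. Suppose that the kernel contains $\Fq$ with $q\ge q_0$, and that $|H|\ge N^{1-\gamma}$. Then $240n\,8^n\le2^{11n}\le N^\gamma$. So Lemma \ref{l:grp} applies, and $C=G\cap F^*$ has index at most $240nN^\gamma\le8^{-n}N^c$ in $F^*$.

We have $C\subseteq\cS$. If $f\in\cS\setminus C$, then sharp transitivity gives $f(x)\ne ax$ for all $a\in C$ and $x\ne0$, that is $L_f\cap C=\emptyset$. By Theorem \ref{t:C}, $f$ is a monomial. Hence $\cS\subseteq\cM_q$.
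\end{proof}

When $H$ has bounded index, the index of $G\cap F^*$ need not be bounded, as the Dickson nearfields show. We therefore pass from this subgroup to the orbits of $G$.

\begin{lemma}\label{l:orb}
Let $G\le\GaL(1,N)$ be semiregular on $F^*$ with $k$ orbits. Then $G$ has a subgroup $G'$ whose orbits are the cosets of a subgroup of $F^*$ of index at most $2k^2$.
\end{lemma}
\begin{proof}
Let $A=G\cap F^*$, and identify $F^*/A$ with $\Z_D$. A generator of the cyclic group $G/A$ acts on $\Z_D$ as $\phi(x)=ux+a$, with $u$ prime to $D$, and has $k$ cycles of length $D/k$. Write $D=D_1D_2$, where every prime factor of $D_1$ divides $u-1$, and $D_2$ is prime to $u-1$. Modulo $D_2$ the map $\phi$ has a fixed point, whose preimage is an invariant set of size $D_1$. So $D/k\le D_1$, that is $D_2\le k$.

Let $l\le k$ be the order of $u$ modulo $D_2$, and put $\psi=\phi^{2l}$ and $v=u^{2l}$. Every prime factor of $D$ divides $v-1$, and $4\mid v-1$ if $D$ is even. By the Hull--Dobell criterion \cite{HD}, the sums $1+v+\dots+v^{i-1}$ take all values modulo $D$. Since
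\[
\psi^i(x)=x+(1+v+\dots+v^{i-1})(\psi(x)-x),
\]
each cycle of $\psi$ is a coset of a subgroup of $\Z_D$. The cycles have equal length, so this subgroup does not depend on the cycle, and there are at most $2lk$ cycles. Let $G'$ be the preimage of $\langle\psi\rangle$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
If the characteristic $p$ is at least $q_0$, use Theorem \ref{t:A}. So we may fix $p$, write $N=p^n$, and let $n$ be large. By Lemmas \ref{l:grp} and \ref{l:orb}, the group $H$ has a subgroup $G'\le\cM_p$ whose orbits are the cosets of a subgroup $C\le F^*$ of index $d\le2(240k)^2$. Then $\cS$ is a union of $d$ cosets $G'f_1,\dots,G'f_d$, with $f_1=\mathrm{id}$. By sharp transitivity, $f_1(x),\dots,f_d(x)$ lie in distinct orbits of $G'$ for every $x\ne0$. Theorem \ref{t:trans} gives $\cS\subseteq\cM_p$.
\end{proof}

The homology groups found in \cite{LZ} come in \emph{symmetric} pairs, the axis of each group passing through the center of the other. For large groups some such symmetry is automatic.

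\begin{corollary}
Under the hypotheses of Theorem \ref{t:A} or of Theorem \ref{t:B}, with homology group $H$, the plane has symmetric cyclic affine homology groups of order at least $|H|/(240\log_2N)$.
\end{corollary}
\begin{proof}
In both proofs $\cS\subseteq\GaL(1,N)$ for the identification of Lemma \ref{l:grp}. So $\cS$ normalizes $A=G\cap F^*$, and $\cS A=A\cS=\cS$. The maps $(x,y)\mapsto(x,ay)$ and $(x,y)\mapsto(ax,y)$, $a\in A$, form the required groups.
\end{proof}

We can now answer Ostrom's question in all large dimensions, for planes whose kernel contains $\Fq$.

\begin{corollary}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$ and every $q$. A translation plane of order $q^n$, with kernel containing $\Fq$ and with an affine homology group $H$ of order $(q^n-1)/(q-1)$, is a generalized Andr\'e plane. If $H$ is cyclic, it is an Andr\'e plane.
\end{corollary}
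\begin{proof}
For $q\ge q_0$ and $n\ge1/\gamma$ apply Theorem \ref{t:A}. For $q<q_0$ the index of $H$ is less than $q_0$, and Theorem \ref{t:B} applies. If $H$ is cyclic, then in both cases $H\le F^*$, and $H$ generates the field $F$. The scalars of $\Fq$ centralize $H$, so they form the subfield of order $q$ of $F$. Thus $\cS\subseteq\cM_q$, and $\cS$ is a union of cosets of $H$.
\end{proof}

The exponent $1-\gamma$ in Theorem \ref{t:A} cannot be less than $3/4$, whatever the value of $q_0$. This is shown by planes which arise from the Kantor--Knuth flocks through the correspondence of \cite{BEP,Jo06}.

\begin{example}\label{ex}
Let $p\ge7$, $q=p^2$ and $N=q^2$, and let $\nu$ be a nonsquare of $\Fq$. Take $\Fq$-coordinates $x_1,x_2$ on $F$, and for $t\in\Fq$ put $\omega_t(x)=tx_1^2-\nu t^px_2^2$. This quadratic form is $\F_p$-linear in $t$ and anisotropic for $t\ne0$. So for $t\ne0$ there is an invertible $q$-polynomial $f_t$ with $f_t(x)^{q+1}=\omega_t(x)$. Let $C=\{a\in F^*\colon a^{q+1}\in\F_p\}$, and let $\cS$ be the union of the sets $Cf_t$, where $t$ runs over representatives of $\Fq^*/\F_p^*$.

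If $af_t(x)=bf_s(x)$ with $a,b\in C$ and $x\ne0$, then taking norms gives $a^{q+1}t=b^{q+1}s$, whence $t=s$ and $a=b$. Since $(p+1)|C|=N-1$, the set $\cS$ defines a translation plane. Its kernel contains $\Fq$, and it has an affine homology group of order $|C|=(p^2+1)(p-1)\sim N^{3/4}$.

The components of a generalized Andr\'e plane of order $p^4$ are covered by four Desarguesian spreads, and two distinct Desarguesian spreads share at most $\sqrt N+1$ components. As $|C|>4(\sqrt N+1)$, each Desarguesian spread determined by a set $F^*f_t$ would be one of these four. But there are $p+1$ such spreads, because the forms $\omega_t$ are pairwise nonproportional. So the plane is not a generalized Andr\'e plane.
\end{example}

\begin{remark}
Proposition \ref{p:sum} applies with $I=\{0\}$ and $t=1$ to any invertible $f$ which is not a monomial. So the proof of Theorem \ref{t:A} also works whenever the index of $H$ is at most $\sqrt q/(240n\,8^n)$. By Example \ref{ex}, the order of magnitude $N^{3/4}$ is then the exact threshold for planes of dimension two over the kernel. In general the value of $\gamma$ obtained here is very small. It remains open whether the exponent $3/4$ is the right one in every dimension, and whether Theorem \ref{t:A} holds for small kernels when $N$ is large.
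\end{remark}

\end{document}
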